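\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cPic}{\mathcal{P}ic}
\newcommand{\md}{\underline d}
\newcommand{\mdeg}{\operatorname{\underline{deg}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\NN}{\operatorname{N}}

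\title[Universal N\'eron models]{The classification of universal N\'eron models over the moduli stack of stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caporaso showed that, if $(d-g+1,2g-2)=1$, the N\'eron models of the degree-$d$ Picard varieties of all regular smoothings of stable curves of genus $g\geq 3$ are pulled back from one stack $\cP_{d,g}$ over $\Mb_g$. She conjectured that this fails in all other degrees. We prove the conjecture, and we find every space with this property, without assuming it to be smooth, separated or modular. The solutions are the quotients of her stacks by the $m$-torsion of the generalized Jacobian, for $m$ prime to the orders of all degree class groups in genus $g$. They are separated only for $m=1$. We obtain the corresponding classification for pointed curves, and show that over $\CC$ the stacks $\cP_{d,g}$ are characterized by their fibers.
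\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\begin{nota}{\it Problems and results.}
Consider families $\cX\to B$ of stable curves of genus $g\geq3$, with regular total space and smooth generic fiber, over a regular one-dimensional base with function field $K$. In \cite{C08} Caporaso asked whether the N\'eron models $\NN(\Pic^d\cX_K)$ of all these families are base changes of a single space over $\Mb_g$. We call such a space a {\it universal N\'eron model of degree $d$} (Definition~\ref{def}). Her main theorem \cite[6.1]{C08} says that the balanced Picard stack $\cP_{d,g}$ is one, provided that
\begin{equation}\label{gcd}
(d-g+1,\,2g-2)=1.
\end{equation}
She conjectured in \cite[1.1]{C08} that the result fails without this hypothesis.

We prove the conjecture and determine all solutions of the problem. Our spaces are only assumed to be representable and of finite presentation. They need not be flat or separated, they need not parametrize sheaves, and no compatibility is imposed on the isomorphisms for different families. Let $\cJ$ be the universal generalized Jacobian. Call an integer $m\geq1$ {\it admissible} if it is prime to the order of the degree class group of every curve in the moduli stack under consideration. This excludes finitely many prime factors. Over an algebraically closed field of any characteristic we prove the following.

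\begin{enumerate}[{\bf (A)}]
\item A universal N\'eron model of degree $d$ over $\Mb_g$ exists only if (\ref{gcd}) holds. For $g\geq4$ this is true already over the locus of automorphism-free curves (Theorem~\ref{necessary}).

\item If (\ref{gcd}) holds, the isomorphism classes of universal N\'eron models of degree $d$ correspond bijectively to the admissible integers, by
$$
m\longmapsto \cP_{e,g}/\cJ[m],\qquad me\equiv d \pmod{2g-2}.
$$
The only separated one is $\cP_{d,g}$ (Theorem~\ref{main}).

\item Let $g,n\geq1$ and $2g-2+n\geq3$. The universal N\'eron models over $\Mb_{g,n}$ are exactly the quotients $\cP/\cJ[m]$, where $m$ is admissible and $\cP$ is the locus of line bundles in a fine compactified universal Jacobian. They are separated only for $m=1$ (Theorem~\ref{pointed}).
\end{enumerate}
In particular every separated solution has a modular compactification. Over $\CC$ we show moreover that the stacks $\cP_{d,g}$ are the only flat separated families of schemes of finite type over $\Mb_g$ whose closed fibers are isomorphic to those of the N\'eron models (Theorem~\ref{fibers}).
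\end{nota}

\begin{nota}{\it Context.}
The existence theorem of \cite{C08} has been extended in several ways. N\'eron models were identified with smooth loci of compactified Jacobians in \cite{C12}, \cite{MV}, \cite{Kass} and \cite{V}, and Melo \cite{Melo} constructed universal N\'eron models for pointed curves. Holmes \cite{H} and Chiodo \cite{Ch} obtained universal models with a group structure after modifying the base. Holmes, Molcho, Orecchia and Poiret \cite{HMOP} proved that no smooth separated {\it group} space over $\Mb_{g,n}$ has the fibers of the N\'eron models.

The results closest to ours concern fine compactified universal Jacobians, that is, proper open substacks of the stack of simple torsion-free sheaves of rank one. Pagani and Tommasi \cite{PT} proved that over $\Mb_g$ they exist only under (\ref{gcd}), and are then Caporaso's. Fava \cite{F} and Fava, Pagani and Viviani \cite{FPV} classified them over $\Mb_{g,n}$, building on \cite{KP}, \cite{PT} and \cite{V}. These theorems start from a proper moduli space of sheaves. They do not decide the conjecture, since a universal N\'eron model need not lie in any proper space; by (B), all but one of those of a given degree do not. We take from these papers the use of curves with two and three components as test objects.

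The main new point is that, with no separatedness assumption, the degrees occurring in a universal N\'eron model are extremal for a problem of additive combinatorics. This forces them to form arithmetic progressions, all with the same difference $m$.
\end{nota}

\begin{nota}{\it Summary.}
Section~\ref{modular} embeds an arbitrary universal N\'eron model in the relative Picard space and encodes it by a system of multidegrees. Section~\ref{obstruction} proves the conjecture. The systems are determined in Section~\ref{systems}, and the classification follows in Section~\ref{classification}. Section~\ref{last} contains the characterization by fibers.
\end{nota}

\section{Notation and terminology}

\begin{nota}
The ground field $k$ is algebraically closed. We fix $g\geq1$ and $n\geq0$ with $2g-2+n\geq3$; for $n=0$ this means $g\geq3$. A general $n$-pointed curve of genus $g$ then has no automorphisms. We write $\Mb=\Mb_{g,n}$, and $\cU$ denotes a nonempty open substack. The universal curve is $\cC\to\Mb$, with sections $p_i$ and dualizing sheaf $\omega$. A {\it space over} $\cU$ is a morphism $\cN\to\cU$ which is representable by algebraic spaces and of finite presentation. Subscripts denote base change.

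The relative Picard space $\cPic^d\to\Mb$ in degree $d$ is smooth. Line bundles of multidegree zero form a semiabelian scheme $\cJ\subset\cPic^0$, with fibers $J(X)$ (\cite[8.3, 8.4, 9.4]{BLR}).
\end{nota}

\begin{nota}\label{curves}
Let $X$ be a stable pointed curve with components $C_i$ and dual graph $\Gamma_X$. Dual graphs carry their genera and markings. For a subcurve $Z$ we write $Z'$ for the complementary subcurve, $k_Z=\#(Z\cap Z')$, and $d_Z$ for the degree on $Z$ of a multidegree $\md$.

Let $\Lambda_X$ be the lattice of multidegrees of the divisors $\sum n_iC_i$ on a regular smoothing of $X$. Two multidegrees are {\it equivalent} if their difference is in $\Lambda_X$, and $\Delta_X^d$ is the set of classes of total degree $d$. The {\it degree class group} is $\Delta_X=\Delta^0_X$; its order is the number of spanning trees of $\Gamma_X$. These objects depend only on $\Gamma_X$.

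A nonempty subcurve $Z\neq X$ is {\it biconnected} if $Z$ and $Z'$ are connected. It is a {\it tail} if moreover $k_Z=1$. If $Y\neq X$ is a connected subcurve, the connected components of $Y'$ are biconnected. This has two consequences.
\begin{enumerate}[(a)]
\item Each entry of $\md$ is an integral combination of the total degree and of the $d_Z$ with $Z$ biconnected. (Take $Y=C_i$.)
\item If $0\neq\md\in\Lambda_X$, then $d_Z\geq k_Z$ for some biconnected $Z$. Indeed, let $\md$ come from $\sum n_iC_i$. Take for $Y$ a connected component of the subcurve where $n_i$ is maximal, and for $Z$ a connected component of $Y'$. Each point of $Z\cap Z'$ contributes at least $1$ to $d_Z$.
\end{enumerate}
\end{nota}

\begin{nota}\label{charts}
Let $T$ be a scheme smooth over $\Mb$, and $s\in T(k)$ a point with fiber $X$. By the deformation theory of nodal curves \cite[\S1]{DM}, the following holds after replacing $T$ by a connected \'etale neighborhood of $s$. We then call $T$ a {\it small chart}.
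\begin{enumerate}[(a)]
\item $\cC_T$ is regular and has a section over $T$. At each node $q$ of $X$ it has an equation $xy=u_q$, where the $u_q$ are part of a system of coordinates on $T$. The divisors $D_q=\{u_q=0\}$ and their intersections are smooth and connected.
\item The dual graph of the fiber over $s'\in T$ is given by the contraction $\phi$ of the edges $q$ of $\Gamma_X$ with $s'\notin D_q$. A line bundle on $\cC_T$ of multidegree $\md$ on $X$ has on this fiber the multidegree $\phi_*\md$, obtained by adding the entries at identified vertices.
\item If $q$ is separating, the preimage of $D_q$ is the sum of two prime divisors $\cZ_q$ and $\cZ'_q$, which are flat families of tails over $D_q$. All tails of fibers arise in this way. Every other prime divisor of $T$ has integral preimage.
\end{enumerate}
We count isomorphisms of dual graphs among the contractions.
\end{nota}

\begin{nota}\label{types}
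The {\it type} of a biconnected subcurve $Z$ is $t=(h,\kappa,I)$, where $h$ is its arithmetic genus, $\kappa=k_Z$ and $I=\{i:p_i\in Z\}$. We write $t'$ for the type of $Z'$. Every type is that of a component of a stable curve with two smooth components. We set $w_t=2h-2+\kappa$ and call $|t|=w_t+\#I$ the {\it weight}. Thus
$$|t|\geq1,\qquad |t|+|t'|=2g-2+n\geq3.$$
A type is {\it nonseparating} if $\kappa\geq2$. A {\it triangle} is the triple of types of the components of a stable curve with three smooth components, any two of which meet. These three types are nonseparating.

Curves with a given dual graph form an irreducible family. So, by \ref{charts}(b), the degree of a line bundle $M$ on $\cC$ on a biconnected subcurve depends only on its type $t$. We denote it by $\deg_tM$. For a type of tails $t\neq t'$, the tails of type $t$ sweep out a divisor $\cZ_t\subset\cC$. The bundle $\cO(\cZ_t)$ has degree $-1$ on $t$, degree $1$ on $t'$, and degree $0$ on all other types.
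\end{nota}

\begin{nota}\label{raynaud}
Let $B$ be a smooth connected curve over $k$, or the spectrum of a discrete valuation ring over $k$ with residue field $k$. Let $K$ be its function field. A {\it regular smoothing} is a map $B\to\Mb$ such that $\cC_B$ is regular and $\cC_K$ is smooth. We write $\Pic^d_K=\Pic^d\cC_K$. The N\'eron mapping property gives a morphism
$$\lambda:\cPic^d_B\longrightarrow\NN(\Pic^d_K)$$
which is the identity on the generic fiber. We use Raynaud's theorem \cite{R} in the form \cite[3.10]{C08}: over a closed point with fiber $X$, the map $\lambda$ sends each $\Pic^{\md}X$ isomorphically onto a connected component, and this identifies $\Delta^d_X$ with the set of components. In particular $\lambda$ is \'etale. The closed fiber of the N\'eron model is thus the disjoint union $\NN_X$ of $\#\Delta_X$ copies of $J(X)$.
\end{nota}

\section{Universal N\'eron models and the Picard functor}\label{modular}

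\begin{defi}\label{def}
A space $\cN$ over $\cU$ is a {\it universal N\'eron model of degree $d$} if, for every regular smoothing $B\to\cU$, there exists a $B$-isomorphism $\cN_B\cong\NN(\Pic^d_K)$.
\end{defi}

\begin{lemma}\label{smooth}
Let $\cN$ be a universal N\'eron model of degree $d$ over $\cU$.
\begin{enumerate}[(i)]
\item There is an isomorphism $\theta:\cN_U\to\cPic^d_U$ over some dense open substack $U\subset\cU\cap\mathcal M_{g,n}$.
\item $\cN$ is smooth over $\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S\subset\cU$ be a nonempty open subscheme parametrizing smooth curves, and $s\in S(k)$. The field $k((z))$ has infinite transcendence degree over $k$. Send a system of coordinates at $s$ to algebraically independent elements of $zk[[z]]$. The resulting map $\cO_{S,s}\to k[[z]]$ is injective, since its image has transcendence degree $\dim S$. Then $R=k(S)\cap k[[z]]$ is a discrete valuation ring with residue field $k$ and fraction field $k(S)$, and $\Spec R\to S$ is a regular smoothing. Hence $\cN$ and $\cPic^d$ have isomorphic generic fibers. The isomorphism spreads out.

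(ii) Let $S$ be a small chart at a point $s$, \'etale over $\cU$. A general line through the origin, in the coordinates of \ref{charts}(a), gives a smooth curve $B\subset S$ through $s$ which is transverse to every $D_q$. After shrinking, $B\smallsetminus\{s\}$ maps into $U$. So $B$ is a regular smoothing, and $\cN_B\to B$ is smooth of relative dimension $g$.

Let $V$ be a scheme \'etale over $\cN_S$ and $x\in V(k)$ a point over $s$. As $V_B$ is flat over $B$, the point $x$ lies in the closure of $V_U$. By (i), $\dim_xV\geq\dim S+g$. On the other hand, the kernel of $T_xV\to T_sS$ is the tangent space to the fiber, which has dimension $g$. Therefore $V$ is regular at $x$ and $T_xV\to T_sS$ is surjective.
\end{proof}

\begin{remark}
Part (i) is the only place where Definition~\ref{def} is applied to a base which is not an algebraic curve. For a space which agrees with $\cPic^d$ over a dense open substack, all our conclusions follow from the N\'eron property over smooth curves alone.
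\end{remark}

\begin{nota}\label{tailrule}
Let $S$ be \'etale over $\Mb$. A {\it tail rule} of degree $d$ on $S$ assigns an integer $\tau(Z)$ to every tail of every closed fiber, so that $\tau(Z)+\tau(Z')=d$ and $\tau$ is constant in the families of \ref{charts}(c). On a small chart tail rules always exist. On an open substack $\cU$ we can take $\tau$ to be a function of the type, unless $d$ is odd and a type of tails with $t=t'$ occurs in $\cU$. This exception requires $n=0$ and $g$ even.

The next lemma is a form of the N\'eron mapping property over a base of higher dimension. Much more general results are in \cite{HMOP}; the case we need has a short proof.
\end{nota}

\begin{lemma}\label{extend}
Let $\tau$ be a tail rule of degree $d$ on $S$. Let $T\to S$ be smooth and representable, and let $T^\circ\subset T$ be a dense open substack lying over $\mathcal M_{g,n}$. Every $S$-morphism $T^\circ\to\cPic^d_S$ has a unique extension to $T$ which has degree $\tau(Z)$ on every tail $Z$.
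\end{lemma}

\begin{proof}
By descent we may assume that $T$ is a small chart. Since $\cC_T$ has a section, maps to $\cPic^d$ are given by line bundles modulo pull-backs from the base. Since $\cC_T$ is regular, the given bundle on $\cC_{T^\circ}$ extends to a bundle $L$ on $\cC_T$.

Two extensions differ by a divisor whose components do not dominate $T$. By \ref{charts}(c), the extensions are therefore the bundles $L(\sum a_q\cZ_q)$, up to pull-backs, where $q$ runs over the separating nodes. Now $\cO(\cZ_q)$ has degree $-1$ on the fibers of $\cZ_q$, and degree $0$ on those of $\cZ_{q'}$ for $q'\neq q$. One sees this over general points of $D_q$ and $D_{q'}$. Hence exactly one choice of the $a_q$ gives the degrees $\tau$.
\end{proof}

\begin{defi}
A {\it N\'eron system} $\sigma$ of degree $d$ on $\cU$ assigns to each dual graph $\Gamma$ occurring in $\cU$ a set $\sigma(\Gamma)$ of multidegrees of total degree $d$, such that
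\begin{enumerate}[(i)]
\item $\sigma(\Gamma)$ contains exactly one element of each equivalence class;
\item $\phi_*\sigma(\Gamma)\subset\sigma(\Gamma')$ for every contraction $\phi:\Gamma\to\Gamma'$.
\end{enumerate}
By \ref{charts}(b), the line bundles with multidegree in $\sigma$ form an open substack $\cP(\sigma)\subset\cPic^d_{\cU}$. It is of finite presentation, as finitely many multidegrees are involved.
\end{defi}

\begin{lemma}\label{open}
\begin{enumerate}[(i)]
\item $\cP(\sigma)$ is a universal N\'eron model of degree $d$.
\item Let $\cP\subset\cPic^d_\cU$ be open. Suppose that its fiber over each $X\in\cU(k)$ is the union of the $\Pic^{\md}X$ for $\md$ in a set of representatives of $\Delta^d_X$. Then $\cP=\cP(\sigma)$ for a N\'eron system $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \ref{raynaud}, $\lambda:\cP(\sigma)_B\to\NN(\Pic^d_K)$ is an isomorphism on every fiber. Both spaces are smooth over $B$, so it is an isomorphism.

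(ii) Let $\cU_\Gamma$ parametrize curves $X$ in $\cU$ with an isomorphism $\Gamma_X\cong\Gamma$. It is open in a product of moduli stacks of smooth pointed curves, hence irreducible. Each $x\in\cU_\Gamma(k)$ determines a set $\sigma_x$ of multidegrees on $\Gamma$, and these sets have the same finite cardinality. As $\cP$ is open and $\cPic^d$ is smooth, the condition $\md\in\sigma_x$ is open in $x$. So $\sigma_x$ is locally constant, and equals a fixed set $\sigma(\Gamma)$. By construction $\sigma$ is compatible with all isomorphisms of graphs, whether or not they come from isomorphisms of curves.

Given $\md\in\sigma(\Gamma_X)$, take a section of $\cP$ over a small chart, passing through a point of $\Pic^{\md}X$. Every contraction $\phi$ of $\Gamma_X$ occurs in the chart, so $\phi_*\md$ belongs to $\sigma$ by \ref{charts}(b).
\end{proof}

\begin{prop}\label{embed}
Suppose that $\cU$ has a tail rule of degree $d$. Then every universal N\'eron model $\cN$ of degree $d$ over $\cU$ is isomorphic to $\cP(\sigma)$ for a N\'eron system $\sigma$ of degree $d$.
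\end{prop}

\begin{proof}
By \ref{smooth} and \ref{extend}, $\theta$ extends to $\iota:\cN\to\cPic^d_\cU$. Let $s$ be a closed point with fiber $X$, and choose $B$ as in the proof of \ref{smooth}(ii). The map $\lambda\circ\iota_B:\cN_B\to\NN(\Pic^d_K)$ is an isomorphism on generic fibers. Its source and target are N\'eron models of their generic fibers, so it is an isomorphism.

Thus $\iota_s$ is identified with a section of $\lambda_s$. By \ref{raynaud} it is an isomorphism onto the union of the $\Pic^{\md}X$, for $\md$ in a set of representatives of $\Delta^d_X$. So $\iota$ is a morphism of smooth spaces over $\cU$ which is an open immersion on all closed fibers. On each chart it is then \'etale and injective on $k$-points, hence an open immersion. Now apply \ref{open}(ii).
\end{proof}

\section{The numerical condition}\label{obstruction}

In this section $n=0$. A {\it binary curve} is the union of two smooth rational curves meeting at $g+1$ points. A {\it necklace} is a cycle of $g-1$ smooth curves of genus one. The obstruction comes from the symmetries of their dual graphs. Symmetric degenerations are used in a similar spirit in \cite{Ma19} to compute the period of the generic curve.

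\begin{thm}\label{necessary}
Let $g\geq3$, and let $\cU\subset\Mb_g$ be an open substack containing a binary curve and a necklace. A universal N\'eron model of degree $d$ over $\cU$ exists if and only if $(d-g+1,2g-2)=1$. This applies to $\cU=\Mb_g$ and, if $g\geq4$, to the scheme $\overline M^0_g$ of automorphism-free curves.
\end{thm}

\begin{proof}
Sufficiency is \cite[6.1]{C08}. For necessity, remove from $\cU$ the curves which have a tail. Then \ref{embed} gives a N\'eron system $\sigma$. Each $\sigma(\Gamma)$ is stable under the automorphisms of $\Gamma$ and meets each class once. Hence {\it an automorphism of $\Gamma$ which fixes a class fixes its representative in $\sigma(\Gamma)$}.

Suppose that $d-g+1$ is even. On a binary curve consider the multidegrees
$$\Bigl(\frac{d+j(g+1)}2,\ \frac{d-j(g+1)}2\Bigr),\qquad j\text{ odd}.$$
They form one class. Exchanging the two vertices preserves this class and fixes none of its elements, a contradiction. So $d-g+1$ is odd.

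Suppose now that a prime $p$ divides $d-g+1$ and $2g-2$. Then $p$ is odd, and divides both $g-1$ and $d$. Write $g-1=p\ell$, and index the components of a necklace cyclically by $\Z/p\ell$. The map $\nu(\md)=\sum i\,d_i\in\Z/p\ell$ vanishes on $\Lambda_X$. It induces a surjection $\Delta^d_X\to\Z/p\ell$, which is bijective because $\#\Delta_X=p\ell$. Rotation by $\ell$ changes $\nu$ by $\ell d$, which is $0$ in $\Z/p\ell$. So it fixes all classes, hence all $\md\in\sigma(\Gamma_X)$. For such a $\md$,
$$\nu(\md)=\sum_{i=0}^{\ell-1}d_i\sum_{j=0}^{p-1}(i+j\ell)=p\sum_{i=0}^{\ell-1}d_i\Bigl(i+\ell\,\frac{p-1}2\Bigr).$$
The class $\nu=1$ then has no representative, a contradiction.

Finally let $g\geq4$. A general binary curve has no automorphisms, because two general sets of $g+1\geq5$ points of $\mathbb P^1$ have trivial stabilizers and are not projectively equivalent. A general necklace has at least three components, pairwise non-isomorphic. An automorphism fixes all its nodes, so it fixes two general points on each component and is trivial.
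\end{proof}

Taking $d=0$, the N\'eron models of Jacobians do not glue over $\Mb_g$ for any $g\geq3$, even if one gives up the group law and separatedness.

\begin{example}
The bound $g\geq4$ is sharp: over $\overline M^0_3$ there is a universal N\'eron model of every degree. A stable curve of genus $3$ with two smooth components meeting at $1$, $2$ or $4$ points always has an involution. Since $\overline M^0_3$ is open, the only types occurring in it are $(0,3,\emptyset)$ and $(1,3,\emptyset)$, of weights $1$ and $3$. No dual graph with three vertices occurs: a triangle would contain a type of weight $2$, and a chain would have first Betti number at least $4$. So every curve of $\overline M^0_3$ has at most two components. Allowing the degrees $0,1,2$ on the component of weight $1$ defines a N\'eron system.
\end{example}

\section{N\'eron systems and arithmetic progressions}\label{systems}

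\begin{nota}\label{sets}
Let $\sigma$ be a N\'eron system of degree $d$ on $\Mb$. For a type $t=(h,\kappa,I)$, take a curve with two smooth components, of types $t$ and $t'$. Let $A(t)=A_\sigma(t)\subset\Z$ be the set of degrees which $\sigma$ allows on the first. It is a set of representatives of $\Z/\kappa$, and $A(t')=d-A(t)$. If $\md\in\sigma(\Gamma_X)$ and $Z\subset X$ is biconnected of type $t$, then $d_Z\in A(t)$, by contraction.

We call $\sigma$ {\it tight} if each $A(t)$ consists of consecutive integers. In that case
\begin{equation}\label{tight}
\sigma(\Gamma_X)=\{\md\text{ of degree }d:\ d_Z\in A(\operatorname{type}Z)\text{ for all biconnected }Z\}.
\end{equation}
Indeed, the right side contains the left side, and its elements are pairwise inequivalent by \ref{curves}(b).

For a finite set $A\subset\Z$ put $\mu(A)=(\min A+\max A)/2$. The next lemma is an equality case of the rearrangement inequality for three sets \cite[Ch.~X]{HLP}, and is closely related to the equality case of Pollard's theorem \cite{NOOS}. We give a direct proof.
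\end{nota}

\begin{lemma}\label{additive}
Let $a,b,c\geq1$, and let $A_1,A_2,A_3\subset\Z$ have cardinalities $b+c$, $a+c$, $a+b$. Suppose that $x_1+x_2+x_3=d$ has at least $ab+bc+ca$ solutions with $x_i\in A_i$. Then the $A_i$ are arithmetic progressions with the same difference $m\geq1$, and
$$\mu(A_1)+\mu(A_2)+\mu(A_3)=d\pm m/2.$$
\end{lemma}

\begin{proof}
We use induction on $a+b+c$. Let $a=b=c=1$ and take three solutions. In the $i$-th coordinate some pair of them has a common value $y_i$. Two distinct solutions agree in at most one coordinate, so the three coordinates give three different pairs. Hence the solutions are obtained from $(y_1,y_2,y_3)$ by adding $\delta=d-\sum y_i\neq0$ to each coordinate in turn. Thus $A_i=\{y_i,y_i+\delta\}$ and $\sum\mu(A_i)=d+\delta/2$.

Otherwise we may assume $c\geq2$. The pairs $(x_1,x_2)$ with $x_1=\max A_1$ or $x_2=\min A_2$ form a chain in the product order, so they have distinct sums. They therefore account for at most $\#A_3=a+b$ solutions. At least $ab+(c-1)(a+b)$ solutions remain for the sets
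$$A_1\smallsetminus\{\max A_1\},\qquad A_2\smallsetminus\{\min A_2\},\qquad A_3.$$
By induction these are progressions with the same difference $m$, and their midpoints add up to $d\pm m/2$. In the same way $A_1\smallsetminus\{\min A_1\}$ and $A_2\smallsetminus\{\max A_2\}$ are progressions with the difference of $A_3$. As $A_1$ and $A_2$ have at least three elements, all their gaps equal $m$. Restoring $\max A_1$ and $\min A_2$ changes the midpoints by $m/2$ and $-m/2$, so their sum is unchanged.
\end{proof}

The nonseparating types of weight one are $v_i=(0,2,\{i\})$ for $1\leq i\leq n$ and, if $g\geq2$, $v_0=(0,3,\emptyset)$.

\begin{lemma}\label{split}
\begin{enumerate}[(i)]
\item If $t$ is nonseparating and $|t|\geq2$, there is a triangle $(t_1,t_2,t')$ with $|t_1|=1$ and $|t_2|=|t|-1$.
\item Any two distinct $v_i$ belong to a common triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
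Let $t=(h,\kappa,I)$. Take $C_3$ of type $t'$, and $C_1,C_2$ as in the table. The last three columns give the numbers of intersection points.
$$
\begin{array}{c|cc|ccc}
&t_1&t_2&C_1C_2&C_1C_3&C_2C_3\\ \hline
i\in I&v_i&(h,\kappa,I\smallsetminus\{i\})&1&1&\kappa-1\\
I=\emptyset,\ \kappa\geq3&v_0&(h,\kappa-1,\emptyset)&1&2&\kappa-2\\
I=\emptyset,\ \kappa=2&v_0&(h-1,3,\emptyset)&2&1&1
\end{array}
$$
In the last row $h=|t|/2\geq1$. In each row the curve is stable, since $|t_2|=|t|-1\geq1$. For (ii), apply the first row to $(0,2,\{i,j\})$ and, when $g\geq2$, to $(0,3,\{i\})$. These are types because $2g-2+n\geq3$.
\end{proof}

If $\rho$ is a N\'eron system, $m$ is admissible and $M$ is a line bundle on $\cC$, then $m\rho+\mdeg M$ is again a N\'eron system, because multiplication by $m$ is bijective on every $\Delta_X$. We now show that all systems arise in this way from tight ones.

\begin{prop}\label{dilation}
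Every N\'eron system $\sigma$ on $\Mb$ has the form $m\rho+\mdeg M$, where $m$ is admissible, $\rho$ is a tight N\'eron system, and $M$ is a product of powers of $\omega$, the $\cO(p_i)$ and the $\cO(\cZ_t)$.
\end{prop}

\begin{proof}
Let $d$ be the degree of $\sigma$. Consider a triangle $(t_1,t_2,t_3)$ whose components meet pairwise in $a$, $b$ and $c$ points. Its graph $\Gamma$ has $ab+bc+ca$ spanning trees, and $\sigma(\Gamma)\subset A(t_1)\times A(t_2)\times A(t_3)$. So \ref{additive} applies to these three sets.

If $t$ is nonseparating, one of $t,t'$ has weight at least $2$. By \ref{split}(i), $A(t)$ and $A(t')$ are then progressions with the same difference as some $A(v_i)$. By \ref{split}(ii) this difference is one and the same integer $m$ for all nonseparating types. It is odd, since there is a type with $\kappa=2$, for which $A(t)$ represents $\Z/2$.

For any type let $r(t)\in\Z/m$ be the common residue of the elements of $A(t)$. For a tail this makes sense as $A(t)$ has one element. Then $r(t)+r(t')=d$, and $r(t_1)+r(t_2)+r(t_3)=d$ for every triangle. Choose $\alpha_i\in A(v_i)$, with $\alpha_0=0$ if $g=1$, and put $M=\omega^{\alpha_0}(\sum_{i\geq1}\alpha_ip_i)$. We claim that
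\begin{equation}\label{residue}
r(t)=\deg_tM\quad\text{in }\Z/m
\end{equation}
for all nonseparating $t$. In weight one this holds by construction. In higher weight, \ref{split}(i) and induction give
$$r(t)=d-r(t')=r(t_1)+r(t_2)=\deg_{t_1}M+\deg_{t_2}M=\deg_tM.$$
Adding (\ref{residue}) for $t$ and $t'$, we get $d\equiv\deg M\pmod m$.

For each pair of types of tails $t\neq t'$, twist $M$ by a multiple of $\cZ_t$ so that (\ref{residue}) holds for $t$. It then holds for $t'$ too, and the other types are unaffected. If $t=t'$, then $2r(t)=d=2\deg_tM$ in $\Z/m$, and (\ref{residue}) holds as $m$ is odd. So (\ref{residue}) is now true for all types.

By \ref{curves}(a), the sets $\rho(\Gamma)=\frac1m(\sigma(\Gamma)-\mdeg M)$ consist of integral multidegrees. They are compatible with contractions. Two equivalent elements of $\rho(\Gamma)$ would give two equivalent elements of $\sigma(\Gamma)$. By counting, $\rho$ is therefore a N\'eron system, and it is tight by construction. Finally $m\rho(\Gamma_X)$, like $\rho(\Gamma_X)$, meets every class of its degree. Hence multiplication by $m$ is surjective on $\Delta_X$, and $m$ is admissible.
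\end{proof}

\begin{nota}\label{balanced}
For a tight system of degree $e$ write $\mu(t)=\mu(A(t))$. By \ref{sets} and \ref{additive},
\begin{equation}\label{mid}
\mu(t)+\mu(t')=e,\qquad \mu(t_1)+\mu(t_2)+\mu(t_3)=e\pm\tfrac12
\end{equation}
for all types and all triangles.

Let $n=0$. A multidegree of total degree $e$ on a stable curve is {\it balanced} if
$$\Bigl|d_Z-e\,\frac{\deg_Z\omega}{2g-2}\Bigr|\leq\frac{k_Z}2$$
for all subcurves $Z$. When $(e-g+1,2g-2)=1$, the balanced multidegrees form a N\'eron system $\beta^e$, and $\cP(\beta^e)=\cP_{e,g}$ is separated over $\Mb_g$ (\cite[4.12, 5.11, 5.14]{C08}). Clearly $\beta^{e+2g-2}=\beta^e+\mdeg\omega$ and $\beta^{-e}=-\beta^e$.

The next statement is the counterpart, for tight systems, of the theorem of Pagani and Tommasi \cite{PT}. We include a short proof.
\end{nota}

\begin{prop}\label{canonical}
Let $n=0$ and let $\rho$ be a tight N\'eron system of degree $e$. Then $(e-g+1,2g-2)=1$, and $\rho$ differs from $\beta^e$ by the multidegree of an integral combination of the $\cZ_t$.
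\end{prop}

\begin{proof}
Put $b_t=ew_t/(2g-2)$ and $\varepsilon(t)=\mu(t)-b_t$. By (\ref{mid}), $\varepsilon(t')=-\varepsilon(t)$, and the sum of $\varepsilon$ over a triangle is $\pm\frac12$. We claim that $|\varepsilon(t)|<\frac12$ for nonseparating $t$.

Regard $\varepsilon_h=\varepsilon(h,2,\emptyset)$, for $1\leq h\leq g-2$, as an odd function on the nonzero elements of $\Z/(g-1)$. If $x$, $y$ and $x+y$ are nonzero, then
$$\varepsilon_x+\varepsilon_y-\varepsilon_{x+y}=\pm\tfrac12.$$
When the representatives satisfy $x+y<g-1$, this comes from a cycle of three curves of genera $x$, $y$ and $g-1-x-y$. The other case follows by changing signs. The set $H=\{x\neq0:\varepsilon_x\geq\frac12\}$ contains no two opposite elements, so by this relation it is closed under addition. A nonempty subset of a finite group which is closed under addition contains $0$. Hence $H$ is empty, and $|\varepsilon_h|<\frac12$ for all $h$.

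Now let $t=(h,\kappa,\emptyset)$ with $\kappa\geq2$. If $w_t=g-1$, then $t=t'$ and $\varepsilon(t)=0$. Otherwise we may assume $w_t<g-1$. Join two curves of genus $h$ at $\kappa-1$ points, and join each of them at one point to a curve of genus $j=g-1-w_t$. This triangle gives $2\varepsilon(t)+\varepsilon_j=\pm\frac12$, and the claim follows.

So the $\kappa$ integers of $A(t)$ lie in the interior of the interval
$$E_t=[\,b_t-\kappa/2,\ b_t+\kappa/2\,].$$
Its endpoints are therefore not integers, and $A(t)=E_t\cap\Z$. Since $\kappa\equiv w_t\pmod2$, this says that $w_t(e-g+1)/(2g-2)\notin\Z$. Every $w$ with $0<w<2g-2$ equals $w_t$ for a type with $\kappa\in\{2,3\}$. Hence $(e-g+1,2g-2)=1$.

It follows that, for a type of tails, $E_t$ contains exactly one integer. Twisting by the $\cZ_t$, we may assume that $A(t)=E_t\cap\Z$ for tails too; if $t=t'$, both sets are already $\{e/2\}$. Then $\beta^e\subset\rho$ by (\ref{tight}). Both are N\'eron systems, so they are equal.
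\end{proof}

\section{Universal N\'eron models as quotients}\label{classification}

Multiplication by $m$ on the semiabelian scheme $\cJ$ is faithfully flat and quasi-finite \cite[7.3]{BLR}. Its kernel $\cJ[m]$ acts on every $\cP(\rho)$ by tensor product. Quotients are taken as fppf sheaves over $\Mb$.

\begin{lemma}\label{quotient}
Let $\rho$ be a N\'eron system of degree $e$ on $\Mb$, let $m$ be admissible, and let $M$ be a line bundle on $\cC$. Then
$$\cP(\rho)/\cJ[m]\cong\cP(m\rho+\mdeg M).$$
This is a universal N\'eron model of degree $me+\deg M$. If $m>1$, it is not separated over $\Mb$.
\end{lemma}

\begin{proof}
Put $\sigma=m\rho+\mdeg M$, and consider the map $\cP(\rho)\to\cP(\sigma)$ given by $L\mapsto L^m\otimes M$. On each fiber it is bijective on components, and on each component it is multiplication by $m$ up to translations. So it is faithfully flat. Two points with values in a scheme have the same image exactly when their difference is killed by $m$. Such a difference has multidegree zero, so it is a point of $\cJ[m]$. Thus the map is a $\cJ[m]$-torsor. By \ref{open}(i), $\cP(\sigma)$ is a universal N\'eron model.

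Let $m>1$. Take $X=C_1\cup C_2$ with smooth components meeting at two points. The degrees allowed by $\sigma$ on $C_1$ are $a$ and $a+r$, where $r\geq m$. Smooth $X$ over $B=\Spec k[[z]]$ with equations $xy=z$ and $xy=z^{r-1}$ at the two nodes. Then $(r-1)C_1$ is a Cartier divisor. Its degree on $C_2$ is $(r-1)+1=r$, so its degree on $C_1$ is $-r$. Let $L$ be a line bundle on the total space which gives a section of $\cP(\sigma)_B$ and has degree $a+r$ on $C_1$. Then $L((r-1)C_1)$ gives a different section, equal to the first at the generic point.
\end{proof}

Let $n=0$. An admissible $m$ is odd, and it is prime to $g-1$, the order of the degree class group of a necklace. So for any $d$ there is an $e$, unique modulo $2g-2$, with $me\equiv d\pmod{2g-2}$. Moreover
$$m(e-g+1)\equiv d-g+1\pmod{2g-2}.$$
If $d$ satisfies (\ref{gcd}), so does $e$, and we set
$$\cN^{(m)}_{d,g}=\cP_{e,g}/\cJ[m].$$
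Up to isomorphism this does not depend on the choice of $e$, by \ref{balanced} and \ref{quotient}.

\begin{thm}\label{main}
Let $g\geq3$, and let $d$ and $d'$ satisfy (\ref{gcd}).
\begin{enumerate}[(i)]
\item The universal N\'eron models of degree $d$ over $\Mb_g$ are, up to isomorphism, exactly the $\cN^{(m)}_{d,g}$ with $m$ admissible.
\item $\cN^{(m)}_{d,g}\cong\cN^{(m')}_{d',g}$ over $\Mb_g$ if and only if $m=m'$ and $d\equiv\pm d'\pmod{2g-2}$.
\item $\cP_{d,g}=\cN^{(1)}_{d,g}$ is the only separated universal N\'eron model of degree $d$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Apply \ref{quotient} to $\beta^e$ and a suitable power of $\omega$. This shows that $\cN^{(m)}_{d,g}$ is a universal N\'eron model of degree $d$, and realizes it as an open substack of $\cPic^d$.

Conversely, let $\cN$ be one. If $g$ is even, then $d$ is even by (\ref{gcd}). So a tail rule exists in all cases, and $\cN\cong\cP(\sigma)$ by \ref{embed}. By \ref{dilation} and \ref{canonical}, $\sigma=m\beta^e+\mdeg M$, where $m$ is admissible and $\deg M$ is a multiple of $2g-2$. By \ref{quotient}, $\cN\cong\cN^{(m)}_{d,g}$.

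(ii) Sufficiency follows by dualizing and tensoring with powers of $\omega$. For necessity we argue as in \cite[\S6.2]{KP}. The Jacobian of the generic curve has endomorphism ring $\Z$ \cite{Ko}, and the rational points of its Picard scheme are the powers of $\omega$ \cite[Theorem 5.1]{S}. So on generic fibers any isomorphism has the form $L\mapsto L^{\pm1}\otimes\omega^a$. In particular $d'\equiv\pm d$. By the uniqueness in \ref{extend}, the same formula holds over all curves without tails. On a component of type $(1,2,\emptyset)$, the two allowed degrees differ by $m$ in one model and by $m'$ in the other. Hence $m=m'$.

(iii) follows from (i), \ref{balanced} and \ref{quotient}.
\end{proof}

\begin{example}
In genus $3$ the degree class groups have orders $1$, $2$, $3$, $4$, $5$, $8$, $12$ and $16$. So universal N\'eron models exist only in odd degree, and are indexed by the positive integers prime to $30$. The first nonseparated one is $\cP_{1,3}/\cJ[7]$.
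\end{example}

\begin{nota}\label{fine}
We turn to pointed curves. A {\it fine compactified universal Jacobian} is an open substack, proper over $\Mb$, of the $\mathbb G_m$-rigidified stack of simple torsion-free sheaves of rank one and some fixed degree $e$. Put $\chi=e+1-g$. We need two results.
\begin{enumerate}[(a)]
\item (\cite{PT}; \cite[Theorems D and E]{V}.) The line bundles in the fiber over $X$ of such a stack are those whose multidegree lies in a set of representatives of $\Delta^e_X$.
\item (\cite[Theorem A]{F}, in the form \cite[Theorem A]{FPV}.) Let $\mathfrak s$ be an integer-valued function on types. Suppose that $\mathfrak s(t)+\mathfrak s(t')=\chi+1$ for all $t$, and that the sum of $\mathfrak s$ over each triangle is $\chi+1$ or $\chi+2$. Then the sheaves $F$ of degree $e$ such that $\chi(F_Z)\geq\mathfrak s(\operatorname{type}Z)$ for all biconnected $Z$ form a fine compactified universal Jacobian. Here $F_Z$ is $F|_Z$ modulo torsion.
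\end{enumerate}
For $n\geq1$ all $\Pic^d_K$ are isomorphic to the Jacobian, so the degree of a universal N\'eron model plays no role.
\end{nota}

\begin{thm}\label{pointed}
Let $g,n\geq1$ and $2g-2+n\geq3$. A space over $\Mb_{g,n}$ is a universal N\'eron model if and only if it is isomorphic to $\cP/\cJ[m]$, where $\cP$ is the locus of line bundles in a fine compactified universal Jacobian and $m$ is admissible. It is separated if and only if $m=1$.
\end{thm}

\begin{proof}
Such a $\cP$ is separated. By \ref{fine}(a) and \ref{open}(ii), it is given by a N\'eron system. So \ref{quotient} gives sufficiency and the last assertion.

Conversely, by \ref{embed}, \ref{dilation} and \ref{quotient}, a universal N\'eron model is isomorphic to $\cP(\rho)/\cJ[m]$ with $m$ admissible and $\rho$ tight, say of degree $e$. For $t=(h,\kappa,I)$ put
$$\mathfrak s(t)=\min A_\rho(t)+1-h=\mu(t)+\frac{1-w_t}2.$$
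By (\ref{mid}), $\mathfrak s$ satisfies the hypotheses of \ref{fine}(b). For a line bundle, the inequalities there for $Z$ and $Z'$ say that $\min A_\rho(t)\leq d_Z\leq\max A_\rho(t)$. By (\ref{tight}), the resulting locus of line bundles is $\cP(\rho)$.
\end{proof}

\section{Characterization by the closed fibers}\label{last}

For separated families over $\CC$ it is enough to know the closed fibers, as abstract schemes. The restriction on the field comes from the following theorem of Ma \cite[Theorem 1]{Ma26}: for $g\geq3$ and $k=\CC$, every $\cJ$-torsor over $\mathcal M_g$ is isomorphic to $\cPic^d$ for some $d$.

\begin{thm}\label{fibers}
Let $k=\CC$ and $g\geq3$. Let $\cN\to\Mb_g$ be flat, separated, of finite type and representable by schemes. Suppose that its fiber over every $X\in\Mb_g(\CC)$ is isomorphic to $\NN_X$. Then $\cN\cong\cP_{d,g}$ for some $d$ satisfying (\ref{gcd}). Up to isomorphism there are exactly $\varphi(2g-2)/2$ such families, where $\varphi$ is Euler's function.
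\end{thm}

\begin{proof}
The morphism is smooth, being flat with smooth fibers. Over $\mathcal M_g$ its fibers are proper and connected, so it is proper there \cite[15.7.10]{EGA}. It is thus a torsor under its relative Albanese scheme $\mathcal A$.

The stack $\operatorname{Isom}(\mathcal A,\cJ)$ is a countable disjoint union of connected stacks, finite and unramified over $\mathcal M_g$. By hypothesis it surjects onto $\mathcal M_g(\CC)$, so some component is dominant. Dominant components are \'etale, as $\mathcal M_g$ is normal. The geometric generic Jacobian has automorphism group $\{\pm1\}$, so together they form an \'etale double cover of $\mathcal M_g$. This cover is trivial, because the mapping class group is perfect for $g\geq3$ \cite{Po}. Hence $\mathcal A\cong\cJ$. By Ma's theorem there is an isomorphism $\theta:\cN\to\cPic^d$ over $\mathcal M_g$, for some $d$.

Let $S$ be a small chart, \'etale over $\Mb_g$, and choose a tail rule on it. By \ref{extend}, $\theta$ extends to $\iota:\cN_S\to\cPic^d_S$. We claim that $\iota$ is \'etale. The locus where it is not is a divisor lying over the $D_q$. Each $\cN_{D_q}$ is irreducible, being smooth over $D_q$ with irreducible general fiber. So it suffices to show that $\iota_s$ is \'etale for a very general $s\in D_q$. Let $X$ be the fiber over $s$ and $G=J(X)$. Like any morphism of semiabelian varieties, $\iota_s$ is a translate of a homomorphism, here an endomorphism of $G$. Choose a curve $B$ through $s$ as in the proof of \ref{smooth}(ii), with local coordinate $z$.

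If $q$ is separating, $\cN_B$ is proper over $B$, as above. It maps birationally to the separated open subscheme of $\cPic^d_B$ given by one multidegree, and hence onto it. So $\iota_s$ is an isogeny up to translation, and is \'etale.

If $q$ is not separating, $G$ is an extension by $\mathbb G_m$ of the Jacobian $J'$ of the normalization of $X$. As $s$ is very general, $\operatorname{End}J'=\Z$ and the extension class $\xi\in\Pic^0J'$ has infinite order. An endomorphism of $G$ acts on $J'$ and on $\mathbb G_m$ by integers $a$ and $b$ with $a\xi=b\xi$. So $a=b$, and $\operatorname{End}G=\Z$. Also
$$H^0(G,\cO_G)=\bigoplus_{j\in\Z}H^0(J',\xi^j)=\CC.$$
Thus $\iota_s$ is \'etale or constant. Suppose it is constant, with value $y$. Then every nonzero function $\psi$ in the local ring of $\cPic^d_B$ at $y$ pulls back to a function regular along the whole of $\cN_s\cong G$. Write $\iota^*\psi=z^j\psi_1$ with $\psi_1$ not identically zero on $\cN_s$. The restriction of $\psi_1$ to $\cN_s$ is a nonzero constant. Since $\iota_B$ is birational, every rational function on $\cN_B$ is a quotient of two such pull-backs. So the function field of $\cN_s$ is $\CC$, which is absurd. This proves the claim.

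Now let $B\to\Mb_g$ be any regular smoothing, and let $u:\cN_B\to\NN(\Pic^d_K)$ extend $\theta_K$. \'Etale locally on $B$ we have $u=\lambda\circ\iota_B$, so $u$ is \'etale. It is separated and an isomorphism on generic fibers, so it is an open immersion. On a closed fiber it gives an injective morphism $\NN_X\to\NN_X$, which is surjective by the Ax--Grothendieck theorem. So $u$ is an isomorphism, and $\cN$ is a separated universal N\'eron model of degree $d$.

By \ref{necessary} and \ref{main}(iii), $d$ satisfies (\ref{gcd}) and $\cN\cong\cP_{d,g}$. By \ref{main}(ii), the isomorphism classes correspond, via $d\mapsto d-g+1$, to the units of $\Z/(2g-2)$ up to sign.
\end{proof}

\end{document}
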